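# When is a supermartingale a Radon–Nikodym density?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Necessary and sufficient conditions are given for the existence and for the uniqueness of Föllmer measures of a nonnegative supermartingale. Countably additive measures are treated on the canonical path space and on every standard Borel filtered space. Finitely additive measures are treated on an arbitrary filtered probability space. The last criterion also identifies the supermartingales that are limits of martingales, in probability at all stopping times.

## 1. Introduction

Along a filtration, the absolutely continuous part of a probability measure $Q$ with respect to $P$ has a density process, which is a nonnegative $P$-supermartingale. The inverse problem asks which supermartingales $Z$ arise in this way, and whether $Z$ determines $Q$. It can be posed for countably additive and for finitely additive $Q$. The closest earlier answers are the following.

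- Föllmer (1972) constructs a measure for $Z$ on the enlarged space $\Omega\times(0,\infty]$. Meyer (1972) and Azéma and Jeulin (1976) work on a space of paths with a lifetime $\zeta$. On that space, Perkowski and Ruf (2015, Theorem 3.1) give sufficient conditions for existence. Under those conditions, they characterize uniqueness when the state space is uncountable.
- Cvitanić, Schachermayer and Wang (2001) and Karatzas and Žitković (2003) associate finitely additive measures to limits of martingales. Perkowski and Ruf (2015, Theorems 3.7 and 3.9) prove existence and nonuniqueness of such a measure for every $Z$, provided that the filtration carries a Brownian motion.
- Also assuming a Brownian motion, Czichowsky and Schachermayer (2016, Theorem 2.8) approximate every optional strong supermartingale by a sequence of martingales, in probability at all stopping times.

In this work, the sufficient conditions are replaced by exact ones.

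In the countably additive case, we decide existence and uniqueness on the path space for every state space, every $P$ and every $Z$. The answer depends on whether the state space is discrete, and not on whether it is countable. It also shows that one of the sufficient conditions stated by Perkowski and Ruf needs a correction when $P[\zeta<\infty]>0$. A second theorem gives criteria on every standard Borel filtered space, with or without a cemetery state.

In the finitely additive case, we make no assumption on the probability space. A measure exists exactly if $Z$ loses no mass between two stopping times whose sigma algebras differ by finitely many events. The same condition characterizes the limits of martingales. We then determine when the measure is unique, and on which filtrations every supermartingale has one. These include all filtrations that carry a nondeterministic Lévy process.

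### Structure of the paper

Section 2 fixes the definitions and Section 3 states the results. The countably additive case is proved in Section 4 and the finitely additive case in Section 5. Appendix A states the extension theorems that we use, and Appendix B verifies two properties of the path space.

### Basic notation

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},P)$ be a filtered probability space. The filtration is right-continuous but need not be complete. We put $\mathcal F_\infty=\bigvee_t\mathcal F_t$, and $\mathcal F_\rho$ is understood to be contained in $\mathcal F_\infty$. Expectation under $P$ is written $\mathbb E$. Unless stated otherwise, $Z$ is a nonnegative, almost surely càdlàg supermartingale with $\mathbb E[Z_0]=1$, and $Z=M-A$ is its Doob–Meyer decomposition.

The predictable sigma algebra $\mathscr P$ on $\overline\Omega=\Omega\times(0,\infty]$ is generated by the sets $B\times(t,\infty]$ with $B\in\mathcal F_t$. We write $]\rho,\sigma]=\{(\omega,t):\rho(\omega)<t\le\sigma(\omega)\}$. The Doléans measure of $A$ is
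$$\alpha[H]=\mathbb E\Big[\int_{(0,\infty)}\mathbf 1_H\,dA\Big],\qquad H\in\mathscr P.$$
A set is *evanescent* if its projection on $\Omega$ lies in a $P$-null set. A stopping time $\sigma$ is *$P$-null* if $P[\sigma<\infty]=0$. Standard results of the general theory of processes are used as in Dellacherie and Meyer (1978, 1982).

## 2. Föllmer measures and the exit measure

### 2.1. Countably additive measures

**Definition 2.1.** A probability measure $Q$ on $\mathcal F$ and a $P$-null stopping time $\tau$ form a *Föllmer pair* for $Z$ if
$$Q[B\cap\{\tau>t\}]=\mathbb E[Z_t\mathbf 1_B]\qquad\text{for all }t\ge0,\ B\in\mathcal F_t.$$
We then call $Q$ a *Föllmer measure* for $Z$.

This is the notion of Perkowski and Ruf (2015); by their Proposition 2.3, the identity extends to finite stopping times.

An *exit measure* of $Z$ is a probability measure $\mu$ on $\mathscr P$ with $\mu[B\times(t,\infty]]=\mathbb E[Z_t\mathbf 1_B]$ for all $t\geq 0$ and $B\in\mathcal F_t$. There is at most one, since these sets form a $\pi$-system. If $(Q,\tau)$ is a Föllmer pair, then $\mu$ exists and
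$$\mu[H]=Q[\{\omega:(\omega,\tau(\omega))\in H\}],\qquad H\in\mathscr P.\tag{2.1}$$
Moreover,
$$\mu\big[\,]\sigma,\infty]\,\big]=0\qquad\text{for every $P$-null stopping time }\sigma,\tag{2.2}$$
because $]\sigma,\infty]$ is the union of the sets $\{\sigma\le q\}\times(q,\infty]$ with $q$ rational. By (2.1) and (2.2), $Q$ determines $\tau$ up to a $Q$-null set. Uniqueness of the Föllmer pair therefore means uniqueness of $Q$.

### 2.2. Finitely additive measures

Let $\mathrm{ba}_1$ denote the finitely additive probability measures on $\mathcal F$ that vanish on $P$-null sets. Completion does not affect them, so **whenever we discuss finitely additive measures, all sigma algebras are augmented by the $P$-null sets.**

The restriction of $Q\in\mathrm{ba}_1$ to a sigma algebra $\mathcal G$ is uniquely the sum of a countably additive part $(Q|_{\mathcal G})^r$ and a purely finitely additive part. A nonnegative finitely additive measure on $\mathcal G$ that vanishes on $P$-null sets is purely finitely additive if and only if it is carried by sets in $\mathcal G$ of arbitrarily small probability. Both facts are due to Yosida and Hewitt (1952).

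Here we allow more general processes. The time set $I$ is $[0,\infty)$ or $[0,\infty]$, and $\mathcal T$ denotes the $I$-valued stopping times. The process $Z=(Z_t)_{t\in I}$ may be any nonnegative *optional strong supermartingale* with $\mathbb E[Z_0]=1$. That is, $Z$ is optional and $\mathbb E[Z_\tau|\mathcal F_\sigma]\le Z_\sigma$ for $\sigma\le\tau$ in $\mathcal T$. Such a process almost surely has left and right limits [Dellacherie and Meyer (1982), Appendix I, Theorem 4]. If $I=[0,\infty)$, we put $Z_\infty=\lim_nZ_n$.

**Definition 2.2.** A measure $Q\in\mathrm{ba}_1$ is a *Föllmer finitely additive measure* for $Z$ if $(Q|_{\mathcal F_\rho})^r$ has density $Z_\rho$ for every $\rho\in\mathcal T$.

For càdlàg $Z$, the two choices of $I$ give the ordinary and the extended measures of Perkowski and Ruf (2015, Definitions 2.6 and 3.8).

**Definition 2.3.** Let $\mathcal G\subset\mathcal H$ be sigma algebras and let $C\in\mathcal G$. We call $\mathcal H$ *finite over $\mathcal G$ on $C$* if $C$ has a partition $B_1,\dots,B_m\in\mathcal H$ such that every $\mathcal H$-measurable subset of $B_i$ is almost surely of the form $B_i\cap G$ with $G\in\mathcal G$.

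For $C=\Omega$ we omit "on $C$". In that case the definition says that $\mathcal H$ is generated by $\mathcal G$ and finitely many events.

## 3. Existence and (non)uniqueness

### 3.1. The countably additive case

We begin with the setting of Perkowski and Ruf (2015).

**Assumption (P).** The state space $E$ is a nonempty metrizable Lusin space and $\Delta\notin E$ is an isolated cemetery state. With $\zeta(\omega)=\inf\{t:\omega(t)=\Delta\}$, the space $\Omega$ consists of the paths $\omega:[0,\infty)\to E\cup\{\Delta\}$ that are càdlàg on $[0,\zeta(\omega))$ and equal to $\Delta$ from $\zeta(\omega)$ on. Moreover, $\mathcal F^0_t=\sigma(\omega(s):s\le t)$, $\mathcal F_t=\bigcap_{s>t}\mathcal F_s^0$ and $\mathcal F=\mathcal F_\infty$.

Under this assumption, the exit measure $\mu$ exists and the set
$$D=\{(\omega,t):0<t<\infty,\ \omega(t-)\text{ exists in }E\}$$
is predictable; see Appendix B. We say that a predictable set $H\subset D$ *forbids* the state $x\in E\cup\{\Delta\}$ if $\{(\omega,t)\in H:\omega(t)=x\}$ is evanescent. Since $E$ is separable, it is countable if it is discrete.

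**Theorem 3.1.** *Under Assumption (P), the following statements hold for every $P$ and $Z$.*

*(I) Suppose that $E$ is not discrete.*

- *(a) A Föllmer pair exists if and only if $\alpha$ is carried by $D$.*
- *(b) If it exists, it is unique if and only if $\mu[D]=0$.*

*(II) Suppose that $E$ is discrete.*

- *(a) A Föllmer pair exists if and only if $\alpha$ is carried by a union $\bigcup_{x\in E\cup\{\Delta\}}H_x$, where each $H_x\subset D$ is predictable and forbids $x$.*
- *(b) If it exists, it is unique if and only if $\mu[H]=0$ for every predictable $H\subset D$ that forbids some state $x\in E$.*

The condition in (I)(a) says that, almost surely, $A$ is constant after $\zeta$ and does not jump at $\zeta$ if the path has no left limit there.

**Remark 3.2.** The existence conditions hold if $Z$ is a local martingale, since then $\alpha=0$. They also hold if $P[\zeta<\infty]=0$, since then $D$ carries $\alpha$ and forbids $\Delta$. Both cases are covered by Theorem 3.1 of Perkowski and Ruf (2015). That theorem also asserts existence whenever $\mathbb E[Z_\zeta\mathbf 1_{\{\zeta<\infty\}}]=0$. Examples 4.1 and 4.2 show that this is not sufficient. The stopping time constructed in their proof is bounded by $\zeta$, so it is not $P$-null if $P[\zeta<\infty]>0$.

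Since $\alpha\le\mu$ (Lemma 4.3), uniqueness forces $Z$ to be a local martingale whenever $E$ is not discrete. This was known for uncountable $E$, and it now includes spaces such as $E=\mathbb Q$. Accordingly, Proposition 3.6(B)(ii) of Perkowski and Ruf, which is stated for countable $E$, requires the discrete topology used in its proof.

The next result needs neither paths nor a cemetery state. It applies, for instance, to the Wiener space and to the Skorokhod space.

**Assumption (S).** The space $(\Omega,\mathcal F)$ is standard Borel, that is, isomorphic to a Borel subset of a Polish space. Moreover, $\mathcal F_t=\bigcap_{s>t}\mathcal F^0_s$ for a filtration $(\mathcal F_t^0)$ of countably generated sub-sigma algebras of $\mathcal F$.

**Theorem 3.3.** *Under Assumption (S), a Föllmer pair exists if and only if both of the following conditions hold.*

- *(a) $\mathbb E[Z_{\rho_n}\mathbf 1_{\{\rho_n<\infty\}}]\to0$ for every nondecreasing sequence of stopping times $\rho_n$, each taking finitely many values, with $\bigcap_n\{\rho_n<\infty\}=\varnothing$.*
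- *(b) There is a $P$-null stopping time $\sigma$ such that $\alpha[H]=0$ for every predictable $H\subset\{(\omega,t):t<\sigma(\omega)\}$.*

*In that case, the pair is unique if and only if, for every $P$-null stopping time $\sigma$, there is $H\in\mathscr P$ with $\mu[H]=1$ such that $\mathscr P$ separates the points of $\{(\omega,t)\in H:t=\sigma(\omega)\}$.*

### 3.2. The finitely additive case

Here the filtered probability space is arbitrary, and $Z$ is as in Section 2.2.

**Theorem 3.4.** *The following statements are equivalent.*

- *(a) There is a Föllmer finitely additive measure for $Z$.*
- *(b) $\mathbb E[Z_\sigma]=\mathbb E[Z_\tau]$ for all $\sigma\le\tau$ in $\mathcal T$ such that $\mathcal F_\tau$ is finite over $\mathcal F_\sigma$.*
- *(c) There are nonnegative uniformly integrable martingales $L^n$ with $L_0^n=Z_0$ such that $L^n_\rho\to Z_\rho$ in probability for every $\rho\in\mathcal T$.*

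Convergence in probability in (c) cannot be replaced by almost sure convergence, even in a Brownian filtration; see Example 5.5.

For $t\in[0,\infty]$, consider the events all of whose $\mathcal F$-measurable subsets belong to $\mathcal F_t$. They are stable under countable unions, so there is an almost surely largest one, $U_t$. This is the event on which all information has been revealed by time $t$. Put $U=\bigcup_{n\in\mathbb N}U_n$ if $I=[0,\infty)$, and $U=U_\infty$ if $I=[0,\infty]$.

**Theorem 3.5.** *Suppose that $Z$ has a Föllmer finitely additive measure. This measure is unique if and only if $\mathbb E[Z_\infty\mathbf 1_U]=1$. If $\mathbb E[Z_\infty]<1$, then there are at least $2^{2^{\aleph_0}}$ such measures.*

We can now say exactly how far the assumption of a Brownian motion can be relaxed.

**Corollary 3.6.** *The following statements are equivalent.*

- *(a) Every $Z$, on either time set, has a Föllmer finitely additive measure.*
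- *(b) The supermartingale $(e^{-t})_{t\ge0}$ has one.*
- *(c) For all $0\le s<t<\infty$ there is $B\in\mathcal F_t$ with $0<P[B|\mathcal F_s]<1$ almost surely.*

If the filtration carries a nondeterministic real Lévy process $Y$, such as a Poisson process, then (c) holds with $B=\{Y_t-Y_s>a\}$ for a suitable $a$. Under (c), the event $U_t$ is null for every finite $t$. Thus these results contain Theorems 3.7 and 3.9 of Perkowski and Ruf (2015).

## 4. Proofs: countably additive measures

### 4.1. Two examples

A Föllmer measure must move the mass that $Z$ loses to paths that $P$ does not charge. The following examples show two reasons why this may be impossible. In both, $\mathbb E[Z_\zeta\mathbf 1_{\{\zeta<\infty\}}]=0$.

**Example 4.1.** Let $E=\mathbb R$, and let $P$ be the point mass at the path $w$ with $w(t)=1/(1-t)$ for $t<1$ and $\zeta(w)=1$. Let $Z_t=\mathbf 1_{\{t<1\}}$. A Föllmer measure $Q$ would be carried by the paths that agree with $w$ on $[0,1)$. The only such path is $w$, so $Q=P$. Then $Q[\tau>1]=1\ne\mathbb E[Z_1]$. Hence there is no Föllmer pair.

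**Example 4.2.** Let $E$ be a singleton, let $\zeta$ be standard exponential under $P$, and let $Z_t=\mathbf 1_{\{t<\zeta\}}$. The event $\{\zeta>t\}$ is an atom of $\mathcal F_t$ with positive probability, so it is contained in $\{\tau>t\}$ for every $P$-null $\tau$. A Föllmer pair would therefore satisfy $Q[\zeta>t]=e^{-t}$, that is, $Q=P$. Again $Q[\tau>1]=1\neq\mathbb E[Z_1]$, so there is no pair. If the same process is given the state space $\mathbb R$, then a pair exists by Theorem 3.1(I).

### 4.2. Extensions of the exit measure

The next two lemmas only assume that $\mu$ exists.

**Lemma 4.3.** *There is a predictable set $\Lambda\subset\Omega\times(0,\infty)$, with evanescent complement in $\Omega\times(0,\infty)$, such that $\alpha=\mu[\,\cdot\cap\Lambda]$.*

*Proof.* We have $\mu[\,]\rho,\infty]\,]=\mathbb E[Z_\rho]$ for every bounded stopping time $\rho$. This is immediate if $\rho$ takes finitely many values, and follows in general by approximation from above.

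Let $(\rho_n)$ be a nondecreasing sequence of bounded stopping times that localizes $M$. Given $B\in\mathcal F_t$, let $\eta=t$ on $B$ and $\eta=\infty$ elsewhere. The intersection of $B\times(t,\infty]$ with $]0,\rho_n]$ is $]\eta\wedge\rho_n,\rho_n]$. Its $\mu$-measure is
$$\mathbb E[Z_{\eta\wedge\rho_n}-Z_{\rho_n}]=\mathbb E[A_{\rho_n}-A_{\eta\wedge\rho_n}],$$
which is also its $\alpha$-measure. Hence $\mu=\alpha$ on $]0,\rho_n]$, and $\Lambda=\bigcup_n\,]0,\rho_n]$ has the required properties. ∎

**Lemma 4.4.** *Let $S\subset\Omega\times(0,\infty)$ be progressive and evanescent. Let $\overline Q$ be an extension of $\mu$ to $\mathcal F\otimes\mathcal B((0,\infty])$ that is carried by $S\cup(\Omega\times\{\infty\})$. Then the first marginal $Q$ of $\overline Q$ is a Föllmer measure.*

*Proof.* The début of $S$ is a stopping time of the filtration augmented with respect to $(P+Q)/2$. It is therefore $(P+Q)$-almost everywhere equal to an $(\mathcal F_t)$-stopping time $\tau$ [Jacod and Shiryaev (2003), Lemma I.1.19]. This time is $P$-null, and $\tau(\omega)\le t$ for $\overline Q$-almost all $(\omega,t)$. By (2.2), equality holds $\overline Q$-almost surely. Thus, for $B\in\mathcal F_s$,
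$$Q[B\cap\{\tau>s\}]=\overline Q[B\times(s,\infty]]=\mathbb E[Z_s\mathbf 1_B].\qquad∎$$

*Proof of Theorem 3.3.* **Step 1: condition (a) is equivalent to the existence of $\mu$.** This is the classical compactness argument; compare Doléans (1968) and Métivier and Pellaumail (1975).

The formula $\lambda[B\times(t,\infty]]=\mathbb E[Z_t\mathbf 1_B]$ defines a nonnegative additive set function on the algebra $\mathscr A$ generated by these sets. If a stopping time $\rho$ takes finitely many values, then $\lambda[\,]\rho,\infty]\,]=\mathbb E[Z_\rho\mathbf 1_{\{\rho<\infty\}}]$. Hence countable additivity of $\lambda$ implies (a).

Conversely, assume (a), let $H_n\downarrow\varnothing$ in $\mathscr A$, and let $\varepsilon>0$. Each $H_n$ is a finite union of rectangles $B\times(s,t]$ with $B\in\mathcal F_s$ and $t\le\infty$. The map $r\mapsto\mathbb E[Z_r\mathbf 1_B]$ is right-continuous at $s$. By slightly increasing the left endpoints, we find $K_n\in\mathscr A$ with $\lambda[H_n\setminus K_n]\le\varepsilon2^{-n}$ such that the closure in $[0,\infty]$ of each section of $K_n$ lies in the section of $H_n$.

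Let $\rho_n$ be the début of $K_1\cap\dots\cap K_n$. By compactness, for each $\omega$ we have $\rho_n(\omega)=\infty$ for large $n$. Since $\lambda[H_n]\le\varepsilon+\lambda[\,]\rho_n,\infty]\,]$, condition (a) gives $\lambda[H_n]\to0$. Carathéodory's theorem now yields $\mu$.

**Step 2: existence.** If $(Q,\tau)$ is a Föllmer pair, then (a) holds by Step 1. Condition (b) holds with $\sigma=\tau$, by (2.1) and $\alpha\le\mu$.

Conversely, assume (a) and (b), and put
$$\overline S=(\overline\Omega\setminus\Lambda)\cup\{(\omega,t):\sigma(\omega)\le t\}.$$
By Lemma 4.3 and (b), every predictable set disjoint from $\overline S$ is $\mu$-null. Hence $\mu$ induces a probability measure on the trace of $\mathscr P$ on the standard Borel space $\overline S$. The sigma algebra $\mathscr P$ is countably generated, since it is generated by the sets $B\times(q,\infty]$ with $q$ rational and $B\in\mathcal F^0_q$. Theorem A.1 gives an extension to the Borel subsets of $\overline S$, and Lemma 4.4 applies.

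**Step 3: uniqueness.** Assume the separation condition. Let $(Q,\tau)$ and $(Q',\tau')$ be Föllmer pairs, put $\sigma=\tau\wedge\tau'$, and choose $H$ for $\sigma$. By (2.1) and (2.2), the laws of $(\omega,\sigma(\omega))$ under $Q$ and $Q'$ both extend $\mu$. They are carried by the Borel set $\{(\omega,t)\in H:t=\sigma(\omega)\}$. On this set, the trace of $\mathscr P$ is countably generated and separates points, so it is the Borel sigma algebra by Blackwell's theorem. Thus $Q=Q'$.

Conversely, let $(Q,\tau)$ be the unique pair and let $\sigma$ be $P$-null. Put $\overline S'=\{(\omega,t):(\sigma\wedge\tau)(\omega)\le t\}$. The law of $(\omega,\tau(\omega))$ under $Q$ is an extension of $\mu$ carried by $\overline S'$. By (2.2), any such extension is carried by the graph of $\sigma\wedge\tau$. It is thus determined by its first marginal, which is a Föllmer measure. So there is exactly one such extension.

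By Theorem A.1, every Borel subset of $\overline S'$ lies in the completion of the trace of $\mathscr P$. Apply this to a countable family that separates the points of $\overline S'$, and remove the resulting predictable null sets. What remains is the required set $H$. ∎

### 4.3. The path space: proof of existence

We now work under Assumption (P). For $\omega,w\in\Omega$, let $\omega\oplus_tw$ be the path that equals $\omega$ on $[0,t)$ and $w(\cdot-t)$ on $[t,\infty)$. States are identified with constant paths, and $\omega\oplus_\infty\Delta=\omega$. We use three elementary facts.

1. The map $(\omega,t)\mapsto\omega\oplus_tw$ is $\Omega$-valued and $\mathscr P$-measurable on $D$. For $w=\Delta$, this holds on all of $\overline\Omega$.
2. If $(\omega,t)\notin D$, then $\zeta(\omega)\le t$, and so $\omega\oplus_t\Delta=\omega$.
3. Whether $(\omega,t)$ belongs to a given predictable set depends only on $t$ and $\omega|_{[0,t)}$. Whether $\omega$ belongs to a given set in $\mathcal F_t$ depends only on $\omega|_{[0,t+\varepsilon)}$, for any $\varepsilon>0$.

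**Lemma 4.5.** *Let $\theta:\overline\Omega\to\Omega$ be $\mathscr P$-measurable, with $\theta(\omega,t)=\omega$ on $[0,t)$. Suppose that there is a progressive evanescent set $S$ with $(\theta(\omega,t),t)\in S$ for $\alpha$-almost all $(\omega,t)$. Then $\mu\circ\theta^{-1}$ is a Föllmer measure.*

*Proof.* By fact 3, the image of $\mu$ under $(\omega,t)\mapsto(\theta(\omega,t),t)$ extends $\mu$. By Lemma 4.3, it is carried by $S\cup(\overline\Omega\setminus\Lambda)$. Now apply Lemma 4.4. ∎

For uncountable $E$, Perkowski and Ruf send the lost mass to a constant path that is never seen under $P$. The next lemma provides a substitute as soon as $E$ has one nonisolated point.

**Lemma 4.6.** *Suppose that $E$ is not discrete. There are paths $w_u\in\Omega$, $u\in(0,1)$, with $\zeta(w_u)=u$, such that the sets*
$$S_u=\{(\omega,t)\in\Omega\times(0,\infty):\ \omega(t+\cdot)=w_u\text{ on }[0,\varepsilon)\text{ for some }\varepsilon>0\}$$
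*are progressive, and are evanescent for Lebesgue-almost every $u$.*

*Proof.* Choose distinct points $x_\infty,x_1,x_2,\dots\in E$ with $x_n\to x_\infty$. Define
$$w_u(0)=x_\infty,\qquad w_u=x_n\text{ on }\Big[\frac u{n+1},\frac un\Big),\qquad w_u=\Delta\text{ on }[u,\infty).$$
By right-continuity, the condition defining $S_u$ need only be checked at rational arguments. It is therefore jointly measurable in $(u,\omega,t)$. For each $r>0$, the set $S_u\cap(\Omega\times(0,r))$ is $\mathcal F_r\otimes\mathcal B((0,r))$-measurable, and the section of $S_u$ at time $r$ lies in $\mathcal F_{r+}=\mathcal F_r$. Hence $S_u$ is progressive.

Fix $\omega$ and suppose that $(\omega,t)\in S_u$. Then $\omega$ is not constant on any interval $[t,t+\delta)$. However, for each $t'>t$ close enough to $t$, it is constant on some interval $[t',t'+\delta)$. Every point of the set $\{t:(\omega,t)\in\bigcup_uS_u\}$ is therefore isolated from the right, and this set is countable. Each of its points determines $u$, through the interval spent in $x_n$ for large $n$.

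Consequently, the set $\{(u,\omega):(\omega,t)\in S_u\text{ for some }t\}$ has a countable section for each $\omega$. By the projection theorem, it is measurable for the completion of $\mathrm{Leb}\otimes P$. Fubini's theorem finishes the proof. ∎

**Necessity in (I)(a) and (II)(a).** Let $(Q,\tau)$ be a Föllmer pair. By (2.1) and $\alpha\le\mu$, every predictable subset of $\{(\omega,t):t<\tau(\omega)\}$ is $\alpha$-null. By facts 1 and 2, the set
$$\{(\omega,t)\notin D:\tau(\omega)\le t<\infty\}=\{(\omega,t)\notin D:\tau(\omega\oplus_t\Delta)\le t<\infty\}$$
is predictable. It is evanescent, hence $\alpha$-null. The remainder of $(\Omega\times(0,\infty))\setminus D$ is a predictable subset of $\{t<\tau\}$. Thus $\alpha$ is carried by $D$.

Now let $E$ be discrete. For $x\in E\cup\{\Delta\}$, define the predictable set
$$H^\tau_x=\{(\omega,t)\in D:\tau(\omega\oplus_tx)\le t\}.$$
If $(\omega,t)\in D$ and $\omega(t)=x$, then $\omega$ and $\omega\oplus_tx$ agree on some interval $[0,t+\varepsilon)$. For such points, fact 3 gives
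$$(\omega,t)\in H^\tau_x\iff\tau(\omega)\le t.\tag{4.1}$$
It follows that $H_x^\tau$ forbids $x$, and that $D\setminus\bigcup_xH^\tau_x$ is a predictable subset of $\{t<\tau\}$. Hence $\bigcup_xH_x^\tau$ carries $\alpha$.

**Sufficiency in (I)(a).** Choose $u$ such that $S_u$ is evanescent. Lemma 4.5 applies with $S=S_u$ to
$$\theta_u(\omega,t)=\begin{cases}\omega\oplus_tw_u,&(\omega,t)\in D,\\ \omega\oplus_t\Delta,&(\omega,t)\notin D.\end{cases}\tag{4.2}$$

**Sufficiency in (II)(a).** We may take the sets $H_x$ disjoint. Let $\theta(\omega,t)=\omega\oplus_tx$ on $H_x$, and $\theta(\omega,t)=\omega\oplus_t\Delta$ outside their union. Lemma 4.5 applies with $S=\bigcup_x\{(\omega,t)\in H_x:\omega(t)=x\}$.

### 4.4. The path space: proof of (non)uniqueness

Let $(Q,\tau)$ be a Föllmer pair. If $0<\tau(\omega)<\zeta(\omega)$, then $(\omega,\tau(\omega))\in D$ and $\omega(\tau(\omega))\in E$. By (2.1), we obtain $Q[\tau<\zeta]\le\mu[D]$. For discrete $E$, (4.1) also gives
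$$Q[\tau<\zeta]\le\sum_{x\in E}\mu[H_x^\tau].$$
Under the condition in (I)(b) or (II)(b), we thus have $\omega=\omega\oplus_{\tau(\omega)}\Delta$ for $Q$-almost all $\omega$. Then $Q$ is the image of $\mu$ under $(\omega,t)\mapsto\omega\oplus_t\Delta$, which proves uniqueness.

Suppose now that the condition fails. If $E$ is not discrete, put $H=D$ and use the maps $\theta_u$ in (4.2).

If $E$ is discrete, choose $H$ with $\mu[H]>0$ that forbids some $y\in E$. Let $v_u$ equal $y$ on $[0,u)$ and $\Delta$ afterwards. Define $\theta_u$ by changing the map $\theta$ from the existence proof to $\omega\oplus_tv_u$ on $H$. Lemma 4.5 still applies after adding $\{(\omega,t)\in H:\omega(t)=y\}$ to $S$.

In both cases, $Q_u=\mu\circ\theta_u^{-1}$ is a Föllmer measure for almost every $u\in(0,1)$, and
$$\int e^{-\zeta}\,dQ_u=c+e^{-u}\int_He^{-t}\,d\mu$$
with $c$ independent of $u$. Since $\mu[H]>0$, these measures are distinct. This completes the proof of Theorem 3.1. ∎

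## 5. Proofs: finitely additive measures

### 5.1. Proof of existence

We first study a single pair of sigma algebras. We then match $Z$ by a martingale at finitely many stopping times, and finally pass to all stopping times.

#### 5.1.1. Finite and infinite extensions

The *$\mathcal G$-hull* of an event $B$ is $\{P[B|\mathcal G]>0\}$. Up to null sets, it is the smallest set in $\mathcal G$ that contains $B$.

**Lemma 5.1.** *Let $\mathcal H$ be finite over $\mathcal G$ on $C$. If $W_n\in\mathcal H$, $W_n\subset C$ and $P[W_n]\to0$, then the probabilities of the $\mathcal G$-hulls of $W_n$ tend to zero.*

*Proof.* Take $B_1,\dots,B_m$ as in Definition 2.3. On $C$, let $p>0$ be the smallest nonzero value among $P[B_1|\mathcal G],\dots,P[B_m|\mathcal G]$. Writing $W_n=\bigcup_i(B_i\cap G_{n,i})$ with $G_{n,i}\in\mathcal G$, we see that $P[W_n|\mathcal G]$ is either zero or at least $p$. Hence the integral of $p$ over the hull is at most $P[W_n]$. Since the hull lies in $C$, the claim follows. ∎

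The next lemma is a form of the classical decomposition into conditional atoms; see Hanen and Neveu (1966).

**Lemma 5.2.** *For sigma algebras $\mathcal G\subset\mathcal H$, there is $C\in\mathcal G$ with the following properties.*

- *(i) The set $\Omega\setminus C$ is a countable union of sets in $\mathcal G$ on which $\mathcal H$ is finite over $\mathcal G$.*
- *(ii) For each $\varepsilon>0$ there is $B\in\mathcal H$ with $B\subset C$, $P[B]\le\varepsilon$ and $P[B|\mathcal G]>0$ on $C$.*

*Proof.* Let $\Omega\setminus C$ be the essential union of the sets in $\mathcal G$ on which $\mathcal H$ is finite over $\mathcal G$. Then (i) holds.

Let $\mathscr B$ consist of all $B\in\mathcal H$ with $B\subset C$ and $P[B|\mathcal G]>0$ on $C$. Pasting along sets in $\mathcal G$ shows that the family $\{P[B|\mathcal G]:B\in\mathscr B\}$ is stable under minima. Its essential infimum $p$ is thus the limit of a decreasing sequence in the family, and (ii) follows once we show $p=0$.

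Suppose that $C'=\{p>1/n\}$ is not null for some $n$. For $B\in\mathcal H$ with $B\subset C'$, the set $B\cup(C\cap\{P[B|\mathcal G]=0\})$ lies in $\mathscr B$. So $P[B|\mathcal G]$ is either zero or larger than $1/n$.

Consider the partitions $B_1,\dots,B_m\in\mathcal H$ of nonnull sets $C''\in\mathcal G$, $C''\subset C'$, such that every $P[B_i|\mathcal G]$ is positive on $C''$. They all satisfy $m\le n$, so we can choose one with $m$ maximal. Let $B\in\mathcal H$ be a subset of $B_i$. The hulls of $B$ and $B_i\setminus B$ are almost surely disjoint, since otherwise their intersection would have such a partition with $m+1$ pieces. Therefore $B$ is the intersection of $B_i$ with the hull of $B$. Thus $\mathcal H$ is finite over $\mathcal G$ on $C''\subset C$, contradicting the choice of $C$. ∎

#### 5.1.2. Approximations

Throughout this subsection, condition (b) of Theorem 3.4 is in force. The densities $\mathbf 1_B/P[B|\mathcal G]$ used below also appear in the nonuniqueness proofs of Perkowski and Ruf (2015). We set $0/0=0$.

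**Lemma 5.3.** *Let $\rho_1,\dots,\rho_m\in\mathcal T$ and $\varepsilon>0$. There is a nonnegative uniformly integrable martingale $L$ with $L_0=Z_0$, with $L_{\rho_i}\ge Z_{\rho_i}$ for all $i$, and with*
$$P[L_{\rho_i}\ne Z_{\rho_i}\text{ for some }i]\le\varepsilon.$$

*Proof.* First fix $\sigma\le\tau$ in $\mathcal T$. Put $a=Z_\sigma-\mathbb E[Z_\tau|\mathcal F_\sigma]\ge0$, and let $C$ be given by Lemma 5.2 for $\mathcal F_\sigma\subset\mathcal F_\tau$.

Suppose that $\mathcal F_\tau$ is finite over $\mathcal F_\sigma$ on $G\in\mathcal F_\sigma$. Let $\tau'=\tau$ on $G$ and $\tau'=\sigma$ elsewhere. Then $\mathcal F_{\tau'}$ is finite over $\mathcal F_\sigma$, and (b) gives $\mathbb E[a\mathbf 1_G]=0$. Hence
$$a=0\quad\text{outside }C.\tag{5.1}$$
Choose $B$ as in Lemma 5.2(ii) with $P[B]\le\varepsilon/m$. Then $f=a\mathbf 1_B/P[B|\mathcal F_\sigma]$ is nonnegative and $\mathcal F_\tau$-measurable, with $\mathbb E[f|\mathcal F_\sigma]=a$ and $P[f>0]\le\varepsilon/m$.

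Let $\sigma_0=0$, and let the stopping times $\sigma_1\le\dots\le\sigma_m$ be the increasing rearrangement of $\rho_1,\dots,\rho_m$. Construct $f_k$ as above for the pair $(\sigma_{k-1},\sigma_k)$. Let $L$ be the càdlàg martingale with $L_\infty=Z_{\sigma_m}+f_1+\dots+f_m$. Backward induction gives
$$L_{\sigma_j}=Z_{\sigma_j}+f_1+\dots+f_j,\qquad j=0,\dots,m.$$
Since each $\rho_i(\omega)$ equals some $\sigma_j(\omega)$, the lemma follows. ∎

The next proof treats countably many exceptional times separately and controls all other times through left limits. This strategy is taken from Czichowsky and Schachermayer (2016); compare their Proposition 2.9 and Lemma 3.1.

**Proposition 5.4.** *There are nonnegative uniformly integrable martingales $L^n$ with $L^n_0=Z_0$ and the following property. For every choice of convex combinations $K^n\in\operatorname{conv}(L^n,L^{n+1},\dots)$ and every $\rho\in\mathcal T$, we have $K_\rho^n\to Z_\rho$ in probability.*

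*For one prescribed $\rho^*\in\mathcal T$, we may also arrange that $L^n_{\rho^*}\ge Z_{\rho^*}$ and $P[L^n_{\rho^*}\ne Z_{\rho^*}]\le2^{-n}$ for all $n$.*

*Proof.* **Step 1: construction.** Let ${}^pZ$ be the predictable projection of $Z$. The set
$$\{Z\ne Z_-\}\cup\{Z\ne Z_+\}\cup\{Z\ne{}^pZ\}$$
is optional and has countable sections. It is therefore covered by the graphs of countably many bounded stopping times. Let $\mathcal R_0$ be a sequence in $\mathcal T$ that starts with $\rho^*$ and contains these times, all nonnegative rationals, and $\infty$ if $\infty\in I$.

Suppose that the sequences $\mathcal R_0,\dots,\mathcal R_{n-1}$ are given. Apply Lemma 5.3 with $\varepsilon=2^{-n}$ to the first $n$ terms of all of them, and call the resulting martingale $L^n$. Let $\mathcal R_n$ be a sequence of bounded stopping times whose graphs cover the jumps of $L^n$.

Let $J$ be the union of the graphs of all times in all the sequences $\mathcal R_n$, and fix convex combinations $K^n$. All jumps of the $K^n$ lie in $J$. By the Borel–Cantelli lemma, for almost every $\omega$,
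$$K^n_t(\omega)\to Z_t(\omega)\qquad\text{whenever }(\omega,t)\in J.\tag{5.2}$$

**Step 2: a lower bound.** Let $\gamma$ be a bounded stopping time, and let $\gamma_k>\gamma$ be dyadic approximations decreasing to $\gamma$. By (5.2) and Fatou's lemma,
$$\liminf_nK^n_\gamma=\liminf_n\mathbb E[K^n_{\gamma_k}|\mathcal F_\gamma]\ge\mathbb E[Z_{\gamma_k}|\mathcal F_\gamma].$$
A second application of Fatou's lemma gives $\liminf_nK^n_\gamma\ge Z_{\gamma+}$. Outside $J$ we have $Z_+=Z$, and on $J$ we have (5.2). Thus $\liminf_nK^n_\gamma\ge Z_\gamma$.

**Step 3: left limits at predictable times.** Let $\gamma>0$ be bounded and predictable. Put
$$X_n=K^n_{\gamma-}=\mathbb E[K_\gamma^n|\mathcal F_{\gamma-}],\qquad Y={}^pZ_\gamma=\mathbb E[Z_\gamma|\mathcal F_{\gamma-}].$$
We claim that $X_n\to Y$ in probability on $G=\{Y=Z_{\gamma-}\}$. By Step 2 and Fatou's lemma, $(Y-X_n)^+\to0$ almost surely. It remains to bound $(X_n-Y)^+$.

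Round an announcing sequence for $\gamma$ up to sufficiently fine dyadic grids. This gives bounded, dyadic-valued stopping times $\sigma_k$ with $P[\sigma_k\ge\gamma]\le2^{-k}$. Almost surely, $\sigma_k<\gamma$ for large $k$, and $\sigma_k\to\gamma$. Since $Y$ is $\mathcal F_{\gamma-}$-measurable,
$$d_k:=Z_{\sigma_k}-\mathbb E[Y|\mathcal F_{\sigma_k}]\longrightarrow Z_{\gamma-}-Y\quad\text{almost surely}.$$
On $\{\sigma_k<\gamma\}$ we have
$$\mathbb E[(X_n-Y)^+|\mathcal F_{\sigma_k}]=K^n_{\sigma_k}-\mathbb E[Y|\mathcal F_{\sigma_k}]+\mathbb E[(Y-X_n)^+|\mathcal F_{\sigma_k}].$$
As $n\to\infty$, this tends to $d_k$, by (5.2) and dominated convergence.

Let $\delta,\eta>0$ and $G_k=\{\sigma_k<\gamma,\ d_k\le\eta\}\in\mathcal F_{\sigma_k}$. The conditional Markov inequality and bounded convergence yield
$$\limsup_nP[G\cap\{X_n>Y+\delta\}]\le P[G\setminus G_k]+\eta/\delta.$$
Letting $k\to\infty$ and then $\eta\to0$ proves the claim.

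**Step 4: general stopping times.** Let $\rho$ be bounded by $T>0$, and put $R=\{\omega:(\omega,\rho(\omega))\notin J\}$. By (5.2), only convergence on $R$ remains to be shown.

Let $V$ be the dual predictable projection of the process $\mathbf 1_R\mathbf 1_{\{\rho\le t\}}$. Since $\rho>0$ on $R$, we have $V_0=0$. The times $\gamma_u=\inf\{t:V_t\ge u\}$, $u>0$, are therefore strictly positive, and they are predictable. Consider the predictable sets
$$H_n=\{|K^n_--Z_-|>\delta\}\cap\{Z_-={}^pZ\}.$$
Outside $J$ we have $K^n=K^n_-$ and $Z=Z_-={}^pZ$. Hence
$$P[R\cap\{|K^n_\rho-Z_\rho|>\delta\}]=\mathbb E\Big[\int_{(0,T]}\mathbf 1_{H_n}\,dV\Big]=\int_0^\infty P[\gamma_u\le T,\ (\cdot,\gamma_u)\in H_n]\,du.$$
The integrand tends to zero by Step 3, applied to $\gamma_u\wedge T$. It is bounded by $P[V_T\ge u]$, whose integral is at most one. This proves the convergence for bounded $\rho$.

For general $\rho\in\mathcal T$, use $\rho\wedge T$ on $\{\rho\le T\}$, and (5.2) on $\{\rho=\infty\}$. ∎

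#### 5.1.3. Proofs of Theorem 3.4 and Corollary 3.6

*Proof of Theorem 3.4.* For the first two implications, let $\sigma\le\tau$ in $\mathcal T$ be such that $\mathcal F_\tau$ is finite over $\mathcal F_\sigma$.

**(a) implies (b).** The purely finitely additive part of $Q|_{\mathcal F_\tau}$ is carried by events in $\mathcal F_\tau$ of arbitrarily small probability. It is also carried by their $\mathcal F_\sigma$-hulls. By Lemma 5.1, its restriction to $\mathcal F_\sigma$ is still purely finitely additive. Uniqueness of the decomposition gives $Z_\sigma=\mathbb E[Z_\tau|\mathcal F_\sigma]$.

**(c) implies (b).** Outside the $\mathcal F_\sigma$-hull of $\{|L^n_\tau-Z_\tau|>\delta\}$, we have $|L^n_\sigma-\mathbb E[Z_\tau|\mathcal F_\sigma]|\le\delta$. By Lemma 5.1, $L^n_\sigma\to\mathbb E[Z_\tau|\mathcal F_\sigma]$ in probability. The limit also equals $Z_\sigma$.

**(b) implies (c).** This is contained in Proposition 5.4.

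**(b) implies (a).** Take $L^n$ from Proposition 5.4. By the Banach–Alaoglu theorem, the measures $L^n_\infty\cdot P$ have a weak-star cluster point in $\mathrm{ba}_1$. We show that *every* cluster point $Q$ is a Föllmer finitely additive measure; compare Cvitanić, Schachermayer and Wang (2001, Proposition A.1).

Fix $\rho\in\mathcal T$ and let $Y$ be the density of $(Q|_{\mathcal F_\rho})^r$. Choose $G_k\in\mathcal F_\rho$, with $P[G_k]\ge1-1/k$, on which the purely finitely additive part of $Q|_{\mathcal F_\rho}$ vanishes. Then $Y\mathbf 1_{G_k}$ lies in the weak closure of $\{L^n_\rho\mathbf 1_{G_k}:n\ge k\}$ in $L^1(\mathcal F_\rho)$. By Mazur's theorem, there is $K^k\in\operatorname{conv}(L^k,L^{k+1},\dots)$ with
$$\mathbb E[|K^k_\rho-Y|\mathbf 1_{G_k}]\le1/k.$$
Thus $K_\rho^k\to Y$ in probability, and Proposition 5.4 gives $Y=Z_\rho$. ∎

*Proof of Corollary 3.6.* Clearly (a) implies (b).

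Assume (b). By Theorem 3.4 and (5.1), the set $C$ of Lemma 5.2 for $\mathcal F_s\subset\mathcal F_t$ has probability one. So there are $B_k\in\mathcal F_t$ with $P[B_k|\mathcal F_s]>0$ and $P[B_k]\to0$. The sets $\{P[B_k|\mathcal F_s]<1\}\in\mathcal F_s$ cover $\Omega$ almost surely. Making them disjoint and pasting the $B_k$ along them gives (c).

Assume (c), and divide $[s,t]$ into $k$ intervals. For each interval, (c) provides an event known at its end whose conditional probability at its start lies in $(0,1/2]$; pass to the complement where necessary. Intersecting these events gives
$$B_k\in\mathcal F_t\quad\text{with}\quad0<P[B_k|\mathcal F_s]\le2^{-k}.\tag{5.3}$$
By Theorem 3.4, it suffices to show that $\sigma=\tau$ whenever $\sigma\le\tau$ and $\mathcal F_\tau$ is finite over $\mathcal F_\sigma$.

Otherwise, $P[\sigma\le s<\tau]>0$ for some $s$. Remove from $\{\sigma\le s<\tau\}$ the $\mathcal F_\sigma$-hull of $\{s<\tau<t\}$. By Lemma 5.1, the remaining set $G\in\mathcal F_s$ is not null if $t>s$ is close enough to $s$. On $G$ we have $\sigma\le s<t\le\tau$.

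With $B_k$ as in (5.3), the events $B_k\cap G$ lie in $\mathcal F_\tau$ and their probabilities tend to zero. Let $N_k$ be their $\mathcal F_\sigma$-hulls. The set $G\setminus N_k$ lies in $\mathcal F_s$ and is almost surely disjoint from $B_k$, so it is null by (5.3). Hence $P[N_k]\ge P[G]$ for all $k$, contradicting Lemma 5.1. ∎

**Example 5.5.** Consider the augmented filtration of a Brownian motion and $Z_t=e^{-t}$, to which Theorem 3.4 applies. Suppose that nonnegative martingales $L^n$ satisfy $L^n_\rho\to Z_\rho$ almost surely for every finite stopping time $\rho$. By the optional section theorem, almost surely $L^n_t\to Z_t$ for all $t$.

The $L^n$ are continuous. Baire's theorem therefore gives rationals $a<b$ and an integer $c$ such that $\sup_n\sup_{t\in[a,b]}L^n_t\le c$ with positive probability. Let $\sigma=\inf\{t\ge a:\sup_nL^n_t>c\}\wedge b$. On the nonnull event $\{\sigma>a\}\in\mathcal F_a$, all $L^n$ are bounded by $c$ on $[a,\sigma]$. Optional sampling and bounded convergence give $\mathbb E[(e^{-a}-e^{-\sigma})\mathbf 1_{\{\sigma>a\}}]=0$, which is impossible.

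### 5.2. Proof of (non)uniqueness

We now prove Theorem 3.5. Let $Q$ be a Föllmer finitely additive measure. For $B\in\mathcal F$ and $t\in I$, the event $B\cap U_t$ lies in $\mathcal F_t$, so
$$Q[B]\ge Q[B\cap U_t]\ge\mathbb E[Z_t\mathbf 1_{B\cap U_t}]\ge\mathbb E[Z_\infty\mathbf 1_{B\cap U_t}].$$
Hence $Q\ge Z_\infty\mathbf 1_U\cdot P$. If the right-hand side has mass one, then equality holds and $Q$ is unique. For the converse, we distinguish three cases.

**Case 1: $\mathbb E[Z_\infty]<1$.** There is $\rho^*\in\mathcal T$ with $c:=1-\mathbb E[Z_{\rho^*}]>0$. Indeed, if $\infty\in I$, take $\rho^*=\infty$. Otherwise, take the first integer $n$ with
$$Z_n-\mathbb E[Z_\infty|\mathcal F_n]\le(1-\mathbb E[Z_\infty])/2.$$
This time is finite because the left-hand side tends to zero.

Take $L^n$ from Proposition 5.4 and put $f_n=L^n_{\rho^*}-Z_{\rho^*}$. Then $f_n\ge0$, $\mathbb E[f_n]=c$ and $P[f_n>0]\le2^{-n}$. Along a sufficiently fast subsequence $(n_k)$, the disjoint events
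$$W_k=\{f_{n_k}>0\}\setminus\bigcup_{j>k}\{f_{n_j}>0\}$$
satisfy $\mathbb E[f_{n_k}\mathbf 1_{W_k}]\to c$.

For a free ultrafilter $\mathcal U$ on $\mathbb N$, let $Q_{\mathcal U}$ be the weak-star limit of $L^{n_k}_\infty\cdot P$ along $\mathcal U$. It is a cluster point, hence a Föllmer finitely additive measure by the proof of Theorem 3.4. For $N\subset\mathbb N$ and $W=\bigcup_{k\in N}W_k$,
$$Q_{\mathcal U}[W]=\mathbb E[Z_{\rho^*}\mathbf 1_W]+c\,\mathbf 1_{\{N\in\mathcal U\}}.$$
Thus the $2^{2^{\aleph_0}}$ free ultrafilters give distinct measures.

In the remaining cases $\mathbb E[Z_\infty]=1$. Then $Z_\rho=\mathbb E[Z_\infty|\mathcal F_\rho]$ for all $\rho\in\mathcal T$, so $P'=Z_\infty\cdot P$ is a Föllmer finitely additive measure. We assume $P'[U]<1$ and construct a second one.

**Case 2: $P'[U_\infty]<1$.** Some $\mathcal F$-measurable set $B\subset\{Z_\infty>0\}$ does not belong to $\mathcal F_\infty$. The measure $(1+\mathbf 1_B-P[B|\mathcal F_\infty])\cdot P'$ differs from $P'$ but agrees with it on $\mathcal F_\infty$.

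**Case 3: $P'[U_\infty]=1$.** Then $I=[0,\infty)$ and $c:=P'[U_\infty\setminus U]>0$. Let $C_n$ be given by Lemma 5.2 for $\mathcal F_n\subset\mathcal F$. We first show that
$$U_\infty\setminus C_n\subset U\quad\text{almost surely}.\tag{5.4}$$
Let $\mathcal F$ be finite over $\mathcal F_n$ on $G\in\mathcal F_n$. Let $W$ be the intersection of $U_\infty$ with one piece of the corresponding partition. It suffices to prove $W\subset U$.

Since $W\in\mathcal F_\infty$, the sets $W_k=\{P[W|\mathcal F_k]>1/2\}\subset G$, $k\ge n$, satisfy $P[W_k\triangle W]\to0$. By Lemma 5.1, the $\mathcal F_n$-hulls $N_k$ of $W_k\triangle W$ satisfy $P[N_k]\to0$. The set $W\setminus N_k=W_k\setminus N_k$ lies in $\mathcal F_k$. Each of its $\mathcal F$-measurable subsets is its intersection with a set in $\mathcal F_n$, and so also lies in $\mathcal F_k$. Therefore $W\setminus N_k\subset U_k$, which proves (5.4).

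By (5.4), $P'[C_n]\ge c$ for all $n\ge1$. Using Lemma 5.2(ii), choose $B_n\subset C_n$ with $P[B_n|\mathcal F_n]>0$ on $C_n$ and $P'[B_n]<c2^{-n}$. Put $B=\bigcup_{n\geq1}B_n$, so that $P'[B]<c$. The probability measure
$$Q^n=Z_n\Big(\mathbf 1_{\Omega\setminus C_n}+\frac{\mathbf 1_{B_n}}{P[B_n|\mathcal F_n]}\Big)\cdot P$$
agrees with $P'$ on $\mathcal F_n$ and satisfies $Q^n[B]\ge P'[C_n]\ge c$.

Let $Q$ be a weak-star cluster point of $(Q^n)$. Then $Q[B]\ge c$, so $Q\ne P'$. Moreover, $Q=P'$ on every $\mathcal F_n$. For $\rho\in\mathcal T$ and $G\in\mathcal F_\rho$, this gives
$$Q[G]\ge\lim_nP'[G\cap\{\rho\le n\}]=P'[G].$$
The same inequality for $\Omega\setminus G$ shows that $Q=P'$ on $\mathcal F_\rho$. Hence $Q$ is a second Föllmer finitely additive measure. ∎

## Appendix A: Extension theorems

**Theorem A.1** [Lubin (1974), Ascherl and Lehn (1977); in this form, Perkowski and Ruf (2015), Theorem D.4]. *Let $(X,\mathcal X)$ be a standard Borel space. Every probability measure on a countably generated sigma algebra $\mathcal W\subset\mathcal X$ extends to $\mathcal X$. There is only one extension exactly when the completion of $\mathcal W$ contains $\mathcal X$.*

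**Theorem A.2** [Föllmer (1972)]. *Let Assumption (S) hold with $\mathcal F=\mathcal F_\infty$. Suppose that, for each nondecreasing sequence $(t_n)$, every decreasing sequence of atoms of $\mathcal F^0_{t_n}$ has nonempty intersection. Then $Z$ has an exit measure.*

## Appendix B: The canonical path space

**Lemma B.1.** *Under Assumption (P), the set $D$ is predictable and $Z$ has an exit measure.*

*Proof.* Identify $E$ with a Borel subset of the Hilbert cube $K$. Let $Y$ be one coordinate of the canonical process, with $Y=0$ from $\zeta$ on. By right-continuity,
$$\limsup_{s\uparrow t}Y_s=\lim_n\ \sup_{q\in\mathbb Q_+}Y_q\mathbf 1_{(q,q+1/n)}(t),$$
which is predictable. The lower limit is treated in the same way, using $1-Y$. Now $D$ is the set of $(\omega,t)\in\,]0,\zeta]$ with $t<\infty$ at which these limits agree in every coordinate and define a point of $E$. Hence $D$ is predictable.

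Let $\Omega^K\supset\Omega$ be the path space with state space $K$, and let $(\mathcal F^K_t)$ be its filtration. This space is standard Borel; see the appendix of Föllmer (1972). Decreasing atoms at times $t_n$ have a common point. This is trivial if $(t_n)$ is eventually constant. Otherwise, follow the prescribed path on $[0,\sup_nt_n)$ and then move to $\Delta$.

The trace of $\mathcal F^K_t$ on $\Omega$ is $\mathcal F_t$. Let $P^K$ be the image of $P$ on $\Omega^K$, and extend each $Z_t$ to a nonnegative $\mathcal F_t^K$-measurable function. This gives a $P^K$-supermartingale with right-continuous expectation. By Theorem A.2, its right-continuous modification has an exit measure $\mu^K$.

For rational $q\ge0$, consider the set of $\omega\in\Omega^K$ for which $\omega(s)$ or $\omega(s-)$ lies outside $E$ at some time $s\le q$ with $s<\zeta(\omega)$. By the projection theorem, this set belongs to the $P^K$-completion of $\mathcal F^K_q$. It is disjoint from $\Omega$, so it is contained in a $P^K$-null set $N_q\in\mathcal F^K_q$.

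The predictable set $\bigcup_qN_q\times(q,\infty]$ is $\mu^K$-null. On its complement, the map $(\omega,t)\mapsto(\omega\oplus_t\Delta,t)$ takes values in $\overline\Omega$, and it does not change membership of predictable sets. The image of $\mu^K$ under this map is therefore an exit measure of $Z$. ∎

## References

Ascherl, A. and Lehn, J. (1977). Two principles for extending probability measures. *Manuscripta Math.* **21** 43–50.

Azéma, J. and Jeulin, T. (1976). Précisions sur la mesure de Föllmer. *Ann. Inst. H. Poincaré Sect. B* **12** 257–283.

Cvitanić, J., Schachermayer, W. and Wang, H. (2001). Utility maximization in incomplete markets with random endowment. *Finance Stoch.* **5** 259–272.

Czichowsky, C. and Schachermayer, W. (2016). Strong supermartingales and limits of nonnegative martingales. *Ann. Probab.* **44** 171–205.

Dellacherie, C. and Meyer, P.-A. (1978, 1982). *Probabilities and Potential* and *Probabilities and Potential B*. North-Holland, Amsterdam.

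Doléans, C. (1968). Existence du processus croissant naturel associé à un potentiel de la classe (D). *Z. Wahrsch. Verw. Gebiete* **9** 309–314.

Föllmer, H. (1972). The exit measure of a supermartingale. *Z. Wahrsch. Verw. Gebiete* **21** 154–166.

Hanen, A. and Neveu, J. (1966). Atomes conditionnels d'un espace de probabilité. *Acta Math. Acad. Sci. Hungar.* **17** 443–449.

Jacod, J. and Shiryaev, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

Karatzas, I. and Žitković, G. (2003). Optimal consumption from investment and random endowment in incomplete semimartingale markets. *Ann. Probab.* **31** 1821–1858.

Lubin, A. (1974). Extensions of measures and the von Neumann selection theorem. *Proc. Amer. Math. Soc.* **43** 118–122.

Métivier, M. and Pellaumail, J. (1975). On Doléans–Föllmer's measure for quasi-martingales. *Illinois J. Math.* **19** 491–504.

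Meyer, P.-A. (1972). La mesure de H. Föllmer en théorie des surmartingales. In *Séminaire de Probabilités VI* 118–129. Springer, Berlin.

Perkowski, N. and Ruf, J. (2015). Supermartingales as Radon–Nikodym densities and related measure extensions. *Ann. Probab.* **43** 3133–3176.

Yosida, K. and Hewitt, E. (1952). Finitely additive measures. *Trans. Amer. Math. Soc.* **72** 46–66.
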